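\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Cc}{\mathfrak{C}}
\newcommand{\Ee}{\mathfrak{E}}
\newcommand{\Gg}{\mathfrak{G}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\Ii}{\mathfrak{I}}
\newcommand{\Jj}{\mathfrak{J}}
\newcommand{\Kk}{\mathfrak{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\FC}{\mathrm{FC}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Blok's dichotomy for non-normal modal logics and for relative degrees of incompleteness}
\author{Claude}
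\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Fine's problem of degrees of incompleteness for neighborhood semantics in the lattices of congruential and of monotonic modal logics. Every degree is $1$ or $2^{\aleph_0}$, and in the congruential lattice only the least logic has degree $1$. In these lattices and in the lattice of normal logics, the dichotomy persists when one counts only logics that are complete for a richer semantics. For example, every consistent Kripke complete normal logic other than a union-splitting shares its Kripke frames with continuum many neighborhood complete immediate predecessors. The proof develops an idea of Gyenis and Krawczyk: it uses complete algebras that are approximated by their zero-generated subalgebras.
\end{abstract}

\section{The problem}

Kit Fine \cite{Fine} defined the degree of incompleteness of a normal modal logic as the number of normal logics with the same Kripke frames, and asked which degrees occur. Blok \cite{Blok} found that there are only two. The union-splittings and the inconsistent logic have degree $1$, and every other logic shares its frames with $2^{\aleph_0}$ of its immediate predecessors. Chagrova \cite{Chagrova} extended the dichotomy to neighborhood frames, Litak \cite{Litak08} to complete algebras and to atomic completely additive algebras, and Holliday and Litak \cite{HL} to all completely additive algebras.

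These theorems have two limitations. First, they concern normal logics, whereas neighborhood frames are meant for the larger lattices of monotonic and of congruential logics. For the latter, the closest results deal with the top of the lattice. Fritz \cite{Fritz} showed that it has continuum many coatoms. Krawczyk, as reported in \cite{GK}, showed that continuum many of them have no neighborhood frames, which determines the degree of the inconsistent logic. Gyenis and Krawczyk \cite{GK} showed that continuum many of them are neighborhood complete.

Second, the theorems count arbitrary logics, so they do not compare one semantics with another. Gabbay \cite{Gabbay} and Gerson \cite{Gerson} found neighborhood complete normal logics that are Kripke incomplete. Litak \cite{Litak05} separated many algebraic notions of completeness, Holliday \cite{Holliday} obtained continuum many Kripke incomplete logics of full possibility frames, and Ding and Holliday \cite{DH} separated possibility semantics from neighborhood semantics. These examples do not say how often such differences occur around a \emph{given} logic. Both limitations lead to the following form of Fine's problem. It belongs to the programme of \cite{Litak05,Holliday,HL} and, to our knowledge, has remained open.

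\begin{quote}
\emph{Let $\X$ and $\Y$ be two semantics, and let $\Lambda$ be a $\Y$-complete congruential, monotonic or normal logic. How many $\Y$-complete logics of the same kind have exactly the same $\X$-models as $\Lambda$?}
\end{quote}

We answer this in all three lattices, for finite algebras and for all semantics defined by completeness, atomicity and (in the normal case) complete additivity. If $\Y\subseteq\X$, the answer is trivially $1$. Otherwise it is $1$ or $2^{\aleph_0}$. We characterize the logics for which it is $1$, and they do not depend on $\X$ and $\Y$.

The difficulty is that an algebra producing an immediate predecessor must be recoverable from very small subalgebras, while an infinite complete algebra is uncountable. Gyenis and Krawczyk met the same difficulty for coatoms. They overcame it by arranging that the zero-generated subalgebra of a powerset algebra is dense and that the modal operation is continuous, so that the two algebras satisfy the same equations. We adapt this idea to universal sentences and to algebras that are not powersets. We then attach the resulting algebras to a finite algebra that refutes $\Lambda$. Attaching an infinite structure far from the place where a formula fails is Blok's idea, and we code several operators by one in the manner of Thomason's simulation (see \cite{KW}).

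\paragraph{Preliminaries.}
Formulas are built from countably many variables with $\wedge,\neg,\bot,\Diamond$. A \emph{congruential logic} contains the tautologies and is closed under modus ponens, substitution, and the rule $\varphi\leftrightarrow\psi\,/\,\Diamond\varphi\leftrightarrow\Diamond\psi$. The least one is $\mathbf E$. Such a logic is \emph{monotonic} if it contains $\Diamond(p\wedge q)\to\Diamond p$, and \emph{normal} if it contains $\neg\Diamond\bot$ and $\Diamond(p\vee q)\leftrightarrow(\Diamond p\vee\Diamond q)$. We refer to congruential, monotonic and normal as the three \emph{kinds}.

A \emph{modal algebra} is a Boolean algebra with an arbitrary unary operation $\Diamond$. Every modal algebra counts as congruential. It is monotonic if $\Diamond$ preserves order, and normal if $\Diamond$ is an \emph{operator}, that is, preserves $0$ and binary joins. We write $\Log(\A)$ for the logic of $\A$ and $\V_\Lambda$ for the variety of algebras validating $\Lambda$. For each kind, $\Lambda\mapsto\V_\Lambda$ is a dual isomorphism from the lattice of logics onto the lattice of varieties of that kind.

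We consider four properties of algebras: being finite ($\mathsf F$), complete ($\mathsf C$), atomic ($\mathsf A$), and completely additive ($\mathsf V$). The last means that the operators preserve all existing joins. A \emph{semantics} for a kind is either the class of finite algebras of that kind, or the class of algebras of that kind having a prescribed, possibly empty, set of the properties $\mathsf C,\mathsf A,\mathsf V$. We allow $\mathsf V$ only for the normal kind. Neighborhood frames correspond to $\mathsf{CA}$, Kripke frames to $\mathsf{CAV}$, and full possibility frames to $\mathsf{CV}$ (see \cite{HL,Holliday}). A logic is \emph{$\Y$-complete} if it is the logic of a subclass of $\Y$.

Let $\Ii$ be the two-element algebra with $\Diamond x=x$. We use two classical theorems of modal logic.
\begin{itemize}
\item[(M)] Every consistent monotonic logic is valid in $\Ii$ or in a two-element algebra with constant $\Diamond$ \cite{Makinson}.
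\item[(B)] For every finite rooted Kripke frame $\Hh$ without cycles (loops count as cycles), there is a least normal logic $\mathbf K/\Hh$ that is not valid in $\Hh$. The joins of arbitrary sets of such logics are called \emph{union-splittings}, and they have the finite model property \cite{Blok}, \cite[Section 10.5]{CZ}.
\end{itemize}

\section{The solution}

For universal algebra we follow \cite{BS}. We write $\V(\A)$ for the variety generated by $\A$. The \emph{zero-generated subalgebra} of $\A$ consists of the values of the closed terms. Our algebras have Boolean reducts, so a congruence is determined by the ideal of elements congruent to $0$, and J\'onsson's Lemma applies. We use it in this form: a subdirectly irreducible member of $\V_\Lambda\vee\V(\A)$ lies in $\V_\Lambda$ or is a homomorphic image of a subalgebra of an ultrapower of $\A$.

An \emph{auxiliary algebra} is a nontrivial Boolean algebra with six operators $f_1,\dots,f_6$. When we list fewer than six, the others are constantly $0$. Call an auxiliary algebra \emph{tight} if it embeds into an ultrapower of its zero-generated subalgebra.

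The continuity argument of \cite{GK} cannot be used as it stands. An operator on $\wp(\omega)$ that is continuous in the Cantor topology is completely additive, and so comes from a Kripke frame. We therefore require the operators to respect only suitably chosen approximations.

\begin{lemma}\label{density}
Let $\A$ be an auxiliary algebra whose operators take all their values in its zero-generated subalgebra $\B$. Suppose that every finite subset of $A$ lies in a finite Boolean subalgebra $R$ with a Boolean embedding $\pi:R\to B$ such that $\pi$ fixes $R\cap B$ pointwise and $f_i(\pi x)=f_i(x)$ for all $x\in R$ and all $i$. Then $\A$ is tight.
\end{lemma}

\begin{proof}
Let a tuple $\bar a$ satisfy a quantifier-free formula in $\A$. Choose $R$ containing $\bar a$ and the values at $\bar a$ of all subterms of the formula. By induction, $t(\pi\bar a)=\pi(t(\bar a))$ for each of these subterms $t$. In the step for an operator we have $f_i(\pi x)=f_i(x)=\pi(f_i(x))$, since $f_i(x)\in R\cap B$. As $\pi$ is injective, $\pi\bar a$ satisfies the formula in $\B$. So every existential sentence true in $\A$ is true in $\B$, which is equivalent to $\A$ embedding into an ultrapower of $\B$.
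\end{proof}

The next lemma supplies the algebras that we shall attach. The obstructions used for its item (2) are adapted from known ones: those of van Benthem \cite{vB} and Holliday and Litak \cite{HL} for $\mathsf V$, the splitting terms of Venema \cite{Venema} and Holliday \cite{Holliday} for $\mathsf A$, and those of Thomason \cite{Thomason} and Litak \cite{Litak05} for $\mathsf C$. The point is to realize each of them in tight algebras that have the remaining properties.

\begin{lemma}\label{families}
For each $\mathsf P\in\{\mathsf F,\mathsf C,\mathsf A,\mathsf V\}$ there is a family of $2^{\aleph_0}$ tight algebras $\A_s$ such that
\begin{enumerate}
\item[(1)] $\A_s$ has each of the properties $\mathsf C,\mathsf A,\mathsf V$ that is different from $\mathsf P$;
\item[(2)] no nontrivial member of $\V(\A_s)$ has the property $\mathsf P$;
\item[(3)] $\A_s\notin\V(\A_{s'})$ whenever $s\neq s'$.
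\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ range over the strictly increasing functions $\omega\to\omega\setminus\{0\}$. Define completely additive operators on $\wp(\omega)$ by
\[
f(X)=\bigcup_{n\in X}[n+1,\infty),\qquad g(X)=\bigcup_{n\in X}[s(n),\infty).
\]
For nonempty $X$, both values depend only on $\min X$. On any Boolean algebra, let $\exists$ be the operator sending $0$ to $0$ and all other elements to $1$. Put
\[
\mu(x)=x\wedge\neg f(x),\qquad u_n=\mu(f^n(1)).
\]
In $\wp(\omega)$ we have $\mu(X)=\{\min X\}$ for $X\neq\emptyset$, and $u_n=\{n\}$. Hence the closed terms yield all members of the algebra $\FC$ of finite and cofinite sets.

Each $\A_s$ below has $\exists,f,g$ among its operators. In it the elements $f^n(1)$ are pairwise distinct, and $g(f^n(1))=f^{s(n)}(1)$ for all $n$. This gives (3).

Fix a nonprincipal ultrafilter $U$ on $\omega$. Let $R_1$ be a finite Boolean subalgebra of $\wp(\omega)$, with atoms $X_1,\dots,X_r$. Choose an even $n$ that exceeds every $\min X_j$ and all elements of the finite atoms. Replace each infinite atom $X_j$ by
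\[
(X_j\cap[0,n))\cup\{n+2j,\,n+2j+1\},
\]
and add all numbers left unused to the replacement of the atom that belongs to $U$. Leave the finite atoms unchanged. This defines a Boolean embedding $\pi_1:R_1\to\FC$. It fixes the finite members of $R_1$, hence also the cofinite ones. It preserves minima and membership in $U$. Moreover, if $X$ is infinite, then $\pi_1X$ contains a pair $\{2i,2i+1\}$.

\medskip\noindent\emph{Case $\mathsf P=\mathsf F$.}
Let $\A_s=\langle\wp(\omega),\exists,f,g\rangle$. It satisfies (1). Its zero-generated subalgebra is $\FC$, so it is tight by Lemma \ref{density} and the maps $\pi_1$. The equations $\exists u_n=1$ and $u_n\wedge u_{n'}=0$ for $n\neq n'$ make every nontrivial member of $\V(\A_s)$ infinite.

\medskip\noindent\emph{Case $\mathsf P=\mathsf V$.}
Add to the previous algebra the operator $l$ with $l(X)=\omega$ if $X\in U$ and $l(X)=\emptyset$ otherwise. The result is complete and atomic, and the maps $\pi_1$ again show that it is tight. It satisfies
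\[
x\leq\exists\mu(x),\qquad l(\mu(x))=0,\qquad l(1)=1.
\]
In any member of $\V(\A_s)$, the elements $\mu(x)$ have join $1$. Indeed, if $y$ bounds them all, then $\mu(\neg y)\leq y\wedge\neg y=0$, so $\neg y\leq\exists0=0$. If $l$ is completely additive there, it follows that $1=l(1)=0$.

\medskip\noindent\emph{Case $\mathsf P=\mathsf A$.}
Let $\mathrm{RO}$ be the complete Boolean algebra of regular open subsets of $2^\omega$, and $\mathrm{Clop}$ its subalgebra of clopen sets. A \emph{cylinder of length $n$} is a set obtained by fixing the first $n$ coordinates. For $i\in\omega$ and $j\in\{0,1\}$ let $c_{2i+j}=\{\xi\in2^\omega:\xi(i)=j\}$. Let $\A_s$ be $\wp(\omega)\times\mathrm{RO}$ with $\exists$ and the operators
\begin{align*}
f(X,a)&=(f(X),0),& d_0(X,a)&=(\{n:a\wedge\neg c_n\neq0\},0),\\
g(X,a)&=(g(X),0),& d_1(X,a)&=(\{n:a\wedge c_n\neq0\},0),\\
q(X,a)&=(\emptyset,\textstyle\bigvee_{n\in X}c_n).
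\end{align*}
This algebra is complete and completely additive. A nonzero $a$ contains a cylinder, so the sets in $d_0$ and $d_1$ are then cofinite. If $X$ is infinite, then $\bigcup_{n\in X}c_n$ is dense, so the join in $q$ is $1$. Thus all operators take values in $\FC\times\mathrm{Clop}$. This subalgebra is zero-generated: it contains $\kappa=q(1)=(\emptyset,1)$, and we have $\mu(f^n(\neg\kappa))=(\{n\},0)$ and $q(\{n\},0)=(\emptyset,c_n)$.

Let $R_2$ be a finite Boolean subalgebra of $\mathrm{RO}$. Choose $n$ such that every atom of $R_2$ contains a cylinder of length $n$, and every clopen member of $R_2$ is a union of such cylinders. Each cylinder of length $n$ meets at least one atom. Cut it into nonempty clopen pieces, one for each atom it meets, so that each piece is invariant under simultaneously flipping all coordinates $\geq n$. This can be done using the values of $\xi(n)+\xi(n+i)$ modulo $2$ for finitely many $i$. Sending each atom to the union of its pieces defines a Boolean embedding $\pi_2:R_2\to\mathrm{Clop}$.

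An atom $a$ and its image meet the same cylinders of length $n$. So $\pi_2$ fixes the clopen members of $R_2$, and $a$ and $\pi_2a$ meet the same sets $c_j$ with $j<2n$. Both meet every $c_j$ with $j\geq2n$. Hence $\pi_1\times\pi_2$ leaves the values of $d_0$ and $d_1$ unchanged. It does the same for $q$, because $c_{2i}\vee c_{2i+1}=1$, and for $\exists,f,g$. Every finite subset of $\A_s$ lies in some $R_1\times R_2$, so $\A_s$ is tight.

Put $\sigma(x)=q(\mu(d_0(x)\wedge d_1(x)))$. If $a\neq0$, then $\sigma(X,a)=(\emptyset,c_n)$ for the least $n$ such that $a$ meets both $c_n$ and its complement. Therefore $\A_s$ satisfies
\[
\exists\kappa=1,\qquad x\wedge\kappa\leq\exists(x\wedge\sigma(x))\wedge\exists(x\wedge\neg\sigma(x)).
\]
So in a nontrivial member of $\V(\A_s)$, the element $\kappa$ is nonzero and has no atom below it.

\medskip\noindent\emph{Case $\mathsf P=\mathsf C$.}
Let $\A_s=\langle\FC,\exists,f,g,t\rangle$, where $t(X)=\{n:n+1\in X\}$. It is zero-generated, hence tight. It is atomic, and it is completely additive because existing joins in $\FC$ are unions. The operator $t$ is a Boolean endomorphism, and $\A_s$ satisfies
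\[
t(u_{n+1})=u_n,\qquad x\leq\exists\big((x\wedge u_0)\vee(t(x)\wedge\neg x)\big),\qquad \exists(x\leftrightarrow t(x))=1.
\]
In a complete member of $\V(\A_s)$, let $y=\bigwedge_n\neg u_n$. Then $t(y)\leq t(\neg u_{n+1})=\neg u_n$ for all $n$, so $t(y)\leq y$. The second law gives $y=0$. Now let $x=\bigvee_nu_{2n}$. Since the $u_n$ are pairwise disjoint, $u_{2n}\leq x\wedge\neg t(x)$ and $u_{2n+1}\leq\neg x\wedge t(x)$. Thus $(x\leftrightarrow t(x))\leq y=0$, and the third law gives $0=1$.
\end{proof}

We turn to the finite part of the construction. In any modal algebra, let $\nabla x$ be the symmetric difference of $\Diamond x$ and $\Diamond0$. Then $\nabla0=0$, so the ideal of every congruence is closed under $\nabla$.

A \emph{core} is a finite modal algebra $\Kk=\langle\wp(K),\Diamond\rangle$ with a distinguished point $o\in K$ such that $o\in\Diamond X$ iff $o\in X$. A \emph{residue} of $\Kk$ is the image of a subalgebra containing $\{o\}$ under a homomorphism that sends $\{o\}$ to $0$. The \emph{exceptional} logics of each kind are the following.
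\begin{itemize}
\item Congruential kind: $\mathbf E$.
\item Monotonic kind: the inconsistent logic, and each $\Lambda$ that is valid in every monotonic core all of whose residues validate $\Lambda$.
\item Normal kind: the inconsistent logic and the union-splittings.
\end{itemize}

\begin{lemma}\label{cores}
Fix a kind and a logic $\Lambda$ of that kind. If $\Lambda$ is exceptional, then no other logic of that kind has the same finite algebras. If $\Lambda$ is not exceptional, then there is a core $\Kk$ of that kind such that
\begin{enumerate}
\item[(K1)] $\Kk$ does not validate $\Lambda$;
\item[(K2)] every residue of $\Kk$ validates $\Lambda$;
\item[(K3)] if $\Diamond0=0$ and $\Diamond1=1$ in $\Kk$, then $\Ii$ validates $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Congruential kind.} A formula refuted in a modal algebra is refuted in a finite one: take the Boolean subalgebra generated by the values of its subformulas, and define $\Diamond$ arbitrarily where its value is not needed. So $\mathbf E$ is the only logic valid in all finite algebras.

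If $\Lambda\neq\mathbf E$, then some finite $\Gg=\langle\wp(G),\Diamond_G\rangle$ refutes $\Lambda$. After multiplying $\Gg$ by the two-element algebra with $\Diamond x=1$, we may assume $\Diamond_G\emptyset\neq\emptyset$. Let $K=G\cup\{o,o'\}$, with two new points. Put each of $o,o'$ into $\Diamond X$ iff $o\in X$, and let
\[
G\cap\Diamond X=\begin{cases}
\Diamond_G(X\cap G)&\text{if $X$ contains both or neither of $o,o'$},\\
G\setminus\Diamond_G\emptyset&\text{otherwise.}
\end{cases}
\]
The sets in the first case form a subalgebra isomorphic to $\Gg\times\Ii$, which gives (K1). Since $\nabla\{o\}=K$, all residues are trivial, which gives (K2). Condition (K3) is vacuous.

\medskip
For the other two kinds, (M) settles the inconsistent logic. Suppose that $\Lambda$ is consistent and not valid in $\Ii$. By (M) it is valid in a two-element algebra $\Jj$ with constant $\Diamond$. Then $\Ii\times\Jj$ is a core of the required kind, its only nontrivial residue is $\Jj$, and it satisfies (K1)--(K3). So when constructing cores below we may assume that $\Ii$ validates $\Lambda$, and (K3) is automatic.

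\medskip\noindent\emph{Monotonic kind.}
If $\Lambda$ is not exceptional, a core with (K1) and (K2) exists by definition. For the first assertion we prove the following.
\begin{itemize}
\item[$(*)$] If a monotonic algebra $\Ee$ refutes $\varphi$, then so does a monotonic core whose residues all lie in $\V(\Ee)$.
\end{itemize}
Let $F$ be the set of atoms of the Boolean subalgebra generated by the values of the subformulas of $\varphi$ under a refuting valuation. Let $K=F\cup\{o\}$, and for $X\subseteq F$ put
\begin{align*}
\Diamond X&=\{w\in F:w\leq\Diamond^{\Ee}\textstyle\bigvee X\},\\
\Diamond(X\cup\{o\})&=\{w\in F:w\wedge\Diamond^{\Ee}\textstyle\bigvee X\neq0\}\cup\{o\}.
\end{align*}
This is a monotonic core. Assign to each variable of $\varphi$ the set of atoms below its value in $\Ee$. By induction, the value of each subformula in the core meets $F$ in the set of atoms below its value in $\Ee$. Hence the core refutes $\varphi$.

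Consider a residue obtained from a subalgebra $Q$. The kernel ideal is generated by $K\setminus D$ for some $D\in Q$ with $D\subseteq F$. So we may identify the residue with $Z=\{X\in Q:X\subseteq D\}$, with the operation $X\mapsto D\cap\Diamond X$, and
\begin{equation}\label{kernel}
D\cap\Diamond X=D\cap\Diamond(X\cup(K\setminus D))\qquad\text{for }X\in Z.
\end{equation}
Let $d=\bigvee D$. Let $E'$ be the Boolean subalgebra of those $x\in E$ with $x\wedge d=\bigvee X$ for some $X\in Z$. For such $x$ and $X$,
\[
\textstyle\bigvee X\leq x\leq\bigvee(X\cup(F\setminus D)).
\]
By monotonicity, each $w\in D\cap\Diamond X$ lies below $\Diamond^{\Ee}x$. By monotonicity and \eqref{kernel}, each $w\in D\setminus\Diamond X$ is disjoint from $\Diamond^{\Ee}x$. Thus $d\wedge\Diamond^{\Ee}x=\bigvee(D\cap\Diamond X)$. So $E'$ is a subalgebra of $\Ee$, and $x\mapsto X$ is a homomorphism onto $Z$. This proves $(*)$.

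Now let $\Lambda$ be consistent and exceptional, and let a monotonic $\Lambda'$ have the same finite algebras. By $(*)$, each $\varphi\notin\Lambda'$ is refuted in a monotonic core whose residues validate $\Lambda'$. The residues are finite, so they validate $\Lambda$, and therefore so does the core. Hence $\Lambda\subseteq\Lambda'$. The case $\Lambda'=\Lambda$ of this argument shows that $\Lambda$ has the finite model property, which gives $\Lambda'\subseteq\Lambda$.

\medskip\noindent\emph{Normal kind.}
Here we follow Blok. Let $\Lambda$ be a union-splitting, and let a normal $\Lambda'$ have the same finite algebras. By (B), $\Lambda'\subseteq\Lambda$. If $\mathbf K/\Hh\subseteq\Lambda$, then $\Hh$ refutes $\Lambda$, hence $\Lambda'$, and so $\mathbf K/\Hh\subseteq\Lambda'$. Thus $\Lambda'=\Lambda$.

Suppose that $\Lambda$ is not exceptional. Let $\Lambda_0$ be the join of the logics $\mathbf K/\Hh$ contained in $\Lambda$. By (B), some finite Kripke frame $G$ validates $\Lambda_0$ and refutes a formula $\varphi\in\Lambda$ at a point $x_0$. Let $D$ be the generated subframe of points from which no infinite path starts. A point of $D$ generates a cycle-free frame $\Hh$ validating $\Lambda_0$. This frame validates $\Lambda$, since otherwise $\mathbf K/\Hh\subseteq\Lambda_0$. So $D$ validates $\Lambda$, and $x_0\notin D$.

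Let $r$ be the modal depth of $\varphi$, and put
\[
K=D\cup\big((G\setminus D)\times\{0,\dots,r\}\big)\cup\{o\}.
\]
Keep the relation on $D$. Let $(x,j)$ see the successors of $x$ in $D$. For $j<r$, let it also see $(y,j+1)$ for every successor $y\notin D$ of $x$. Let $(x,r)$ and $o$ see $o$. The algebra of this frame is a normal core. If the valuation is copied from $G$, formulas of depth at most $r-j$ have the same truth value at $(x,j)$ as at $x$. So $\varphi$ fails at $(x_0,0)$, which gives (K1).

Every point of $G\setminus D$ has a successor outside $D$, so $K\setminus D$ is a finite union of sets $\Diamond^j\{o\}$. A homomorphism that sends $\{o\}$ to $0$ therefore sends $K\setminus D$ to $0$. Hence every residue is a homomorphic image of a subalgebra of the algebra of $D$, which gives (K2).
\end{proof}

\begin{theorem}\label{main}
Fix one of the three kinds, a logic $\Lambda$ of that kind, and semantics $\X,\Y$ for that kind with $\Y\not\subseteq\X$.
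\begin{enumerate}
\item[(a)] If $\Lambda$ is exceptional, then no other logic of that kind has the same algebras in $\X$.
\item[(b)] Otherwise there are $2^{\aleph_0}$ logics of the form $\Lambda\cap\Log(\M)$ with $\M\in\Y$ that are immediate predecessors of $\Lambda$ and have the same algebras in $\X$ as $\Lambda$.
\end{enumerate}
In particular, if $\Lambda$ is $\Y$-complete, then the number of $\Y$-complete logics with the same algebras in $\X$ is $1$ when $\Lambda$ is exceptional and $2^{\aleph_0}$ otherwise.
\end{theorem}

\begin{proof}
Every semantics contains the finite algebras of its kind, so (a) follows from Lemma \ref{cores}. The last statement follows from (a) and (b), since $\Y$-complete logics are closed under intersection and there are only $2^{\aleph_0}$ logics.

For (b), take a core $\Kk$ satisfying (K1)--(K3), and put $F=K\setminus\{o\}$. Choose $\varphi\in\Lambda$ refuted in $\Kk$, and $m\geq1$ at least its modal depth. Let $n=m+1+|F|$ and $N=n+7$. Take distinct points $p_0,\dots,p_N$ outside $F$ with $p_m=o$, and let $W=F\cup\{p_0,\dots,p_N\}$.

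For an auxiliary algebra $\A$, let $\M(\A)$ be the Boolean algebra $\wp(W)\times A^6$ with the following operation. For $x=(X,a_1,\dots,a_6)$, the element $\Diamond x=(X',a_1',\dots,a_6')$ is given by
\begin{align*}
X'\cap F&=F\cap\Diamond^{\Kk}(X\cap K),\\
p_0\in X'&\iff x\neq0,\\
p_j\in X'&\iff p_{j-1}\in X\qquad(1\leq j\leq N),\\
a_i'&=\begin{cases}
1&\text{if }p_0\in X\text{ or }p_{n+i}\in X,\\
f_i(a_i)\vee\bigvee_{j\neq i}a_j&\text{otherwise.}
\end{cases}
\end{align*}
We identify $X\subseteq W$ with $(X,0,\dots,0)$. We write $a^{(i)}$ for the element with $a$ in the $i$th copy of $A$ and $0$ elsewhere, and put $e_i=1^{(i)}$. Then
\begin{equation}\label{layers}
e_i\wedge\Diamond a^{(i)}=(f_i(a))^{(i)},\qquad e_j\wedge\Diamond a^{(i)}=a^{(j)}\quad(j\neq i).
\end{equation}
Since $\Diamond0\leq F$, the operations $\nabla$ and $\Diamond$ agree outside $F$. Moreover,
\begin{equation}\label{away}
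x\wedge K=0\quad\text{implies}\quad\nabla x\wedge F=0.
\end{equation}

Call a Boolean subalgebra $Q$ of $\wp(W)$ \emph{admissible} if it contains $\{p_0\}$ and is closed under $X\mapsto W\wedge\Diamond X$. This condition does not depend on $\A$. For admissible $Q$, the set $Q\times A^6$ is a subalgebra of $\M(\A)$, which we denote by $\M_Q(\A)$. The defining clauses show that $\M_Q(\A)$ is monotonic or normal whenever $\Kk$ is. It is complete or atomic whenever $\A$ is. If $\Kk$ is normal and $\A$ is completely additive, then $\M_Q(\A)$ is completely additive, because joins are computed coordinatewise. Finally, $Q$ is finite and the clauses are quantifier-free, so every ultrapower of $\M_Q(\A)$ is isomorphic to $\M_Q(\A^*)$, where $\A^*$ is the corresponding ultrapower of $\A$.

\begin{claim}\label{refutes}
For every auxiliary algebra $\A$, the algebra $\M(\A)$ refutes $\varphi$.
\end{claim}
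\begin{proof}[Proof of Claim \ref{refutes}]
Let $v$ refute $\varphi$ in $\Kk$. For a variable $p$, put $v'(p)=v(p)\cup\{p_0,\dots,p_N\}$ if $o\in v(p)$, and $v'(p)=v(p)$ otherwise. By induction on formulas $\psi$ of depth $d\leq m$, the values $v'(\psi)$ and $v(\psi)$ agree on $F$, and for $d\leq j\leq N$ we have $p_j\in v'(\psi)$ iff $o\in v(\psi)$. In the step for $\Diamond$, the first assertion uses that $o=p_m$, and the second uses that $o\in\Diamond^{\Kk}X$ iff $o\in X$. Hence $v'(\varphi)\wedge K=v(\varphi)\neq K$.
\end{proof}

\begin{claim}\label{terms}
There are unary terms $\eta,\varepsilon_1,\dots,\varepsilon_6$, independent of $\A$, such that $\eta(x)=\{p_0\}$ and $\varepsilon_i(x)=e_i$ for all $x\neq0,1$ in $\M(\A)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{terms}]
Put $\beta_0=\Diamond x\wedge\Diamond\neg x$ and $\beta_{j+1}=\Diamond\beta_j$. For $j\leq N$, the points $p_i$ in $\beta_j$ are exactly $p_0,\dots,p_j$. Also $\beta_1\geq e_1\vee\dots\vee e_6$. Therefore the elements
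\[
\tau_j=\beta_j\wedge\neg(\beta_0\vee\dots\vee\beta_{j-1})\qquad(m<j\leq N)
\]
are pairwise disjoint and satisfy $\{p_j\}\leq\tau_j\leq\{p_j\}\cup F$. Define
\[
\rho_{m+1}=\tau_{m+1},\qquad\rho_{j+1}=\tau_{j+1}\wedge\nabla\rho_j\quad(m<j<N).
\]
Then $\{p_j\}\leq\rho_j\leq\tau_j$. One of the $|F|+1$ elements $\tau_{m+1},\dots,\tau_n$ is disjoint from $F$, so $\rho_j=\{p_j\}$ for some $j$ with $m<j\leq n$. By \eqref{away}, this equality passes from $j$ to $j+1$. Hence $\rho_j=\{p_j\}$ for all $j$ with $n\leq j\leq N$. We can now take
\[
\eta=\nabla\rho_N,\qquad\varepsilon_i=\nabla\rho_{n+i}\wedge\neg\eta\wedge\neg\rho_{n+i+1}.\qedhere
\]
\end{proof}

\begin{claim}\label{subalgebras}
Let $\Ee$ be a subalgebra of $\M(\A)$. If $\Ee$ has two elements, it validates $\Lambda$. Otherwise $\Ee=\M_Q(\Cc)$ for an admissible $Q$ and a subalgebra $\Cc$ of $\A$. In that case $\Ee$ is subdirectly irreducible, and its proper quotients validate $\Lambda$.
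\end{claim}
\begin{proof}[Proof of Claim \ref{subalgebras}]
If $E=\{0,1\}$, the clause for $p_0$ forces $\Diamond0=0$ and $\Diamond1=1$. These equalities then hold in $\Kk$ as well, so $\Ee\cong\Ii$ validates $\Lambda$ by (K3).

Otherwise $E$ contains $\{p_0\}$ and all $e_i$ by Claim \ref{terms}, and hence also $W$. So $Q=E\cap\wp(W)$ is admissible. By \eqref{layers}, the set $C=\{a:a^{(i)}\in E\}$ does not depend on $i$ and is a subalgebra of $\A$. Thus $\Ee=\M_Q(\Cc)$.

Let $J$ be the ideal of a non-identity congruence of $\Ee$. For a nonzero $y\in J$ we have $\{p_0\}\leq\nabla y$, so $\{p_0\}\in J$. This shows that $\Ee$ is subdirectly irreducible. Further, $J$ contains $\bigvee_{j\leq N}\nabla^j\{p_0\}$, which lies above $\neg F$. So $J$ is generated by $\neg D$ for some $D\in Q$ with $D\subseteq F$, and we may identify the quotient map with $x\mapsto x\wedge D$.

We show that the quotient is a residue of $\Kk$. For $j<m$, \eqref{away} gives $\{p_{j+1}\}=W\wedge\nabla\{p_j\}\wedge\neg\{p_0\}$. Hence $\{o\}=\{p_m\}\in Q$. For $X\in Q$, the sets $\Diamond^{\Kk}(X\cap K)$ and $K\wedge\Diamond X$ differ at most in $o$. It follows that $\{X\cap K:X\in Q\}$ is a subalgebra of $\Kk$ containing $\{o\}$, and that intersection with $D$ is a homomorphism from it onto the quotient of $\Ee$. This homomorphism sends $\{o\}$ to $0$, so (K2) applies.
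\end{proof}

We now choose the auxiliary algebras. Since $\Y\not\subseteq\X$, the semantics $\Y$ is not the class of finite algebras, and some property $\mathsf P$ is required in the definition of $\X$ but not in that of $\Y$. Let $(\A_s)$ be the family given by Lemma \ref{families} for $\mathsf P$. By Claim \ref{refutes}, for each $s$ we can choose an admissible $Q_s$ that is minimal with $\M_{Q_s}(\A_s)\notin\V_\Lambda$. Put
\[
\M_s=\M_{Q_s}(\A_s),\qquad\V_s=\V_\Lambda\vee\V(\M_s).
\]
Then $\M_s\in\Y$ by Lemma \ref{families}(1), and $\V_s$ is the variety of $\Lambda\cap\Log(\M_s)$.

\begin{claim}\label{cover}
Every subdirectly irreducible $\Ee\in\V_s\setminus\V_\Lambda$ is isomorphic to $\M_{Q_s}(\Cc)$ for some subalgebra $\Cc$ of an ultrapower of $\A_s$. Moreover, $\V_s$ covers $\V_\Lambda$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cover}]
By J\'onsson's Lemma and Claim \ref{subalgebras}, $\Ee\cong\M_Q(\Cc)$ for such a $\Cc$ and an admissible $Q\subseteq Q_s$. Then $\Ee$ embeds into an ultrapower of $\M_Q(\A_s)$, so $\M_Q(\A_s)\notin\V_\Lambda$. By minimality, $Q=Q_s$.

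The zero-generated subalgebra $\B$ of $\A_s$ embeds into $\Cc$, so $\M_{Q_s}(\B)$ embeds into $\Ee$. Since $\A_s$ is tight, $\M_s$ embeds into an ultrapower of $\M_{Q_s}(\B)$. Hence $\M_s\in\V(\Ee)$. Any subvariety of $\V_s$ that properly contains $\V_\Lambda$ contains some such $\Ee$, and therefore equals $\V_s$.
\end{proof}

\begin{claim}\label{same}
No algebra in $\V_s\setminus\V_\Lambda$ has the property $\mathsf P$. Hence $\V_s\cap\X=\V_\Lambda\cap\X$.
\end{claim}
\begin{proof}[Proof of Claim \ref{same}]
Write $\Ee\in\V_s\setminus\V_\Lambda$ as a subdirect product of subdirectly irreducible algebras $\Ee_k$. By Claim \ref{cover}, we may assume that every factor outside $\V_\Lambda$ is $\M_{Q_s}(\Cc_k)$ with $\Cc_k\in\V(\A_s)$.

Some formula of $\Lambda$ fails in $\Ee$. The complement of its value is an element $y\neq0$ with $y_k=0$ whenever $\Ee_k\in\V_\Lambda$. By subdirectness there is $z\in E$ such that
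\[
T=\{k:y_k\neq0\text{ and }z_k\neq0,1\}
\]
is nonempty. Put
\[
u=\nabla y\wedge\nabla z\wedge\nabla\neg z\wedge\eta(z),\qquad b_i=\nabla u\wedge\varepsilon_i(u).
\]
For $k\in T$, Claim \ref{terms} gives $u_k=\{p_0\}$ and $(b_i)_k=e_i$. For $k\notin T$, these coordinates are $0$, because $\nabla0=0$.

On the Boolean algebra $\{a\in E:a\leq b_1\}$ define
\[
f_1(a)=b_1\wedge\Diamond a,\qquad f_i(a)=b_1\wedge\Diamond\big(b_i\wedge\Diamond(b_i\wedge\Diamond a)\big)\quad(2\leq i\leq6).
\]
By \eqref{layers}, the resulting algebra $\Ee'$ embeds into $\prod_{k\in T}\Cc_k$. So it is a nontrivial member of $\V(\A_s)$. If $\Ee$ is finite, complete or atomic, then so is $\Ee'$. The same holds for complete additivity, since joins in $\Ee'$ are joins in $\Ee$, and meets with a fixed element preserve existing joins. By Lemma \ref{families}(2), $\Ee$ does not have $\mathsf P$.
\end{proof}

\begin{claim}\label{distinct}
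If $\V_s=\V_{s'}$, then $s=s'$.
\end{claim}
\begin{proof}[Proof of Claim \ref{distinct}]
The algebra $\M_s$ is subdirectly irreducible by Claim \ref{subalgebras}, and it lies in $\V_{s'}\setminus\V_\Lambda$. By Claim \ref{cover}, it is isomorphic to $\M_{Q_{s'}}(\Cc)$ for some $\Cc\in\V(\A_{s'})$. By Claim \ref{terms}, the isomorphism preserves each $e_i$. So $\A_s\cong\Cc$ by \eqref{layers}, and Lemma \ref{families}(3) gives $s=s'$.
\end{proof}

Part (b) is the conjunction of Claims \ref{cover}--\ref{distinct}.
\end{proof}

\noindent Taking $\X=\mathsf{CA}$, with $\Y$ the class of all algebras of the kind, answers Fine's question for neighborhood frames in the two non-normal lattices. Among congruential logics, every logic except $\mathbf E$ has degree $2^{\aleph_0}$. Among monotonic logics, the exceptional ones have degree $1$ and all others have degree $2^{\aleph_0}$. The latter include every consistent normal logic, even $\mathbf K$. Indeed, the core on $\{w,o\}$ in which $w\in\Diamond X$ iff $X=\{w,o\}$ is monotonic, is not normal, and has only trivial residues.

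For the normal kind, let $\Lambda$ be consistent, Kripke complete, and not a union-splitting. Then $\Lambda$ shares its Kripke frames with continuum many neighborhood complete immediate predecessors, and with continuum many that are complete for full possibility frames. It also shares its finite frames with continuum many Kripke complete immediate predecessors. Finally, the two counts of coatoms by Krawczyk and by Gyenis and Krawczyk follow from Theorem \ref{main} applied to the inconsistent congruential logic.

\begin{thebibliography}{99}

\bibitem{vB} J. van Benthem, Syntactic aspects of modal incompleteness theorems, \emph{Theoria} 45 (1979), 63--77.

\bibitem{Blok} W. J. Blok, \emph{On the degree of incompleteness in modal logics and the covering relation in the lattice of modal logics}, Report 78-07, University of Amsterdam, 1978. Abstract in \emph{Bulletin of the Section of Logic} 7 (1978), 167--175.

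\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{Chagrova} L. Chagrova, On the degree of neighborhood incompleteness of normal modal logics, \emph{Advances in Modal Logic} 1 (1998), 63--72.

\bibitem{DH} Y. Ding and W. H. Holliday, Another problem in possible world semantics, \emph{Advances in Modal Logic} 13 (2020), 149--168.

\bibitem{Fine} K. Fine, An incomplete logic containing S4, \emph{Theoria} 40 (1974), 23--29.

\bibitem{Fritz} P. Fritz, Post completeness in congruential modal logics, \emph{Advances in Modal Logic} 11 (2016), 288--301.

\bibitem{Gabbay} D. M. Gabbay, A normal logic that is complete for neighborhood frames but not for Kripke frames, \emph{Theoria} 41 (1975), 148--153.

\bibitem{Gerson} M. Gerson, An extension of S4 complete for the neighbourhood semantics but incomplete for the relational semantics, \emph{Studia Logica} 34 (1975), 333--342.

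\bibitem{GK} Z. Gyenis and K. Krawczyk, Uncountably many maximally consistent neighborhood complete congruential modal logics, arXiv:2609.04508, 2026.

\bibitem{Holliday} W. H. Holliday, Possibility frames and forcing for modal logic, \emph{Australasian Journal of Logic} 22 (2025), 44--288.

\bibitem{HL} W. H. Holliday and T. Litak, Complete additivity and modal incompleteness, \emph{Review of Symbolic Logic} 12 (2019), 487--535.

\bibitem{KW} M. Kracht and F. Wolter, Normal monomodal logics can simulate all others, \emph{Journal of Symbolic Logic} 64 (1999), 99--138.

\bibitem{Litak05} T. Litak, \emph{An Algebraic Approach to Incompleteness in Modal Logic}, PhD thesis, Japan Advanced Institute of Science and Technology, 2005.

\bibitem{Litak08} T. Litak, Stability of the Blok theorem, \emph{Algebra Universalis} 58 (2008), 385--411.

\bibitem{Makinson} D. Makinson, Some embedding theorems for modal logic, \emph{Notre Dame Journal of Formal Logic} 12 (1971), 252--254.

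\bibitem{Thomason} S. K. Thomason, Semantic analysis of tense logics, \emph{Journal of Symbolic Logic} 37 (1972), 150--158.

\bibitem{Venema} Y. Venema, Atomless varieties, \emph{Journal of Symbolic Logic} 68 (2003), 607--614.

\end{thebibliography}

\end{document}
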